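# Exact strong-driving limit and chiral long-range order of kinetically driven bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bose-Hubbard chain whose hopping oscillates rapidly about zero, in the thermodynamic limit and at any filling. Exact diagonalization of small rings has suggested a ground state with two branches, condensed at momenta $\pm\pi/2$. We prove that this structure survives in the infinite chain. For every sufficiently large but finite driving parameter $\kappa$, all translation-invariant ground states have long-range order in the sign of the momentum. We also solve the limit $\kappa\to\infty$, in which each branch is locally a product of amplitude-squeezed states. At unit filling the energy per site tends to $0.3496\,U$, the weight at $\pm\pi/2$ tends to $0.9183$, and the Mott gap tends to zero.

## I. Introduction

Kinetic driving removes single-particle hopping from a lattice gas and leaves only correlated motion. Pieplow, Sols and Creffield [1] derived the resulting effective Hamiltonian for a boson chain. From rings of up to eight sites they inferred that, beyond $\kappa\simeq0.42$, the Mott insulator gives way to a cat state with branches at momenta $\pm\pi/2$. They left the thermodynamic limit for later study.

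Later work [2] showed that Bogoliubov theory fails for this state. It took $\kappa\to\infty$ on a fixed ring and found a Richardson-like model that pairs particles with total momentum $\pi$. The driving waveform [3] and the superfluid response [4] have also been studied, again on small systems. Such calculations cannot decide whether distant parts of a long chain choose the same branch.

Here we take the thermodynamic limit first. We obtain the exact ground state as $\kappa\to\infty$, and then prove that the branches are ordered at finite $\kappa$.

Several ingredients have precedents.

- The single-site problem that emerges is the known optimization of antibunching over Gaussian states [5,6].
- Gaussian behaviour under free evolution is familiar for clustering states [7]. We cannot assume clustering.
- Our coarse graining follows the theory of Kac interactions [8], and our measurement estimate is a form of IMS localization [9].
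- Yin and Lucas [10] proved symmetry breaking without a gap for perturbed classical models with a macroscopic energy barrier. A domain wall in a chain has only a finite energy, so we need a different argument.

## II. Model

The driven Hamiltonian is
$$H(t)=\frac U2\sum_x \hat n_x(\hat n_x-1)-J_{\rm ac}\cos(\omega t)\sum_x\big(b^\dagger_{x+1}b_x+{\rm H.c.}\big),$$
with $U>0$ and $\kappa=J_{\rm ac}/\omega$. The effective Hamiltonian of Ref. [1] is the period average of the interaction, taken in the interaction picture of the hopping. Put $b_x=i^xa_x$, with the ring length $L$ a multiple of 4. Then
$$H_{\rm eff}=\frac U2\sum_xh_x,\qquad h_x=\int\varrho(d\theta)\,a_x^\dagger(\theta)^2a_x(\theta)^2 .\tag{1}$$
Here $\varrho$ is the distribution of $\theta=\kappa\sin\omega t$, and
$$a(\theta)=W(\theta)a,\qquad W_{xy}(\theta)=\mathcal J_{x-y}(2\theta).$$
The real orthogonal matrix $W$ has symbol $e^{-2i\theta\sin k}$, so the $\theta$ integral reproduces the Bessel amplitudes of Ref. [1]. Momenta $0$ and $\pi$ of $a$ are the physical momenta $\pm\pi/2$. We measure energies in units of $U/2$.

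Each $h_x$ is invariant under $G=U(1)\times\mathbb Z_2$, where $g=(\alpha,\sigma)$ acts as $a_x\to e^{i\alpha}\sigma^xa_x$. The element $\sigma=-1$ reverses $\theta$ and exchanges the two branches.

Let $e_\kappa(n)$ be the infimum of $\langle h_0\rangle$ over translation-invariant states of the infinite chain with $\langle\hat n_0\rangle=n$ and $\langle\hat n_0^2\rangle<\infty$. This function is convex. A *ground state* is a minimizer.

By the bounds (A1) and (A2) below, cutting or joining chains costs an energy independent of their length. The usual subadditivity argument [11] therefore identifies $e_\kappa(n)$ with the limiting energy per site of rings with $N/L\to n$. Limit points of their translation-averaged ground states are ground states in our sense.

## III. Effective model

### A. Squeezed reference state

Consider a product of identical Gaussian states with $a_x=\sqrt F+\delta a_x$, $\langle\delta a^\dagger\delta a\rangle=d$ and $\langle\delta a^2\rangle=-m$. It is invariant under $W(\theta)$, because $W$ is real orthogonal and its rows sum to one. By Wick's theorem its energy per site, for every $\kappa$, is
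$$\mathcal G(F,d,m)=2(F+d)^2-2F^2+(F-m)^2 .\tag{2}$$
Let $e_\infty(n)$ be the minimum of $\mathcal G$ subject to $F+d=n$, $F,d\ge0$ and $0\le m\le\sqrt{d(d+1)}$.

The last constraint is saturated at the minimum. Otherwise, raising $F$ and $m$ by the same small amount at fixed $n$ would lower $\mathcal G$. We may therefore write
$$d=\frac{(1-u)^2}{4u},\qquad m=\frac{1-u^2}{4u},\qquad 0<u\le1,$$
which gives
$$\mathcal G=n^2-n+nu+\tfrac18(u^{-2}-u^2)+\tfrac12(u-1).\tag{3}$$
The Hessian in $(n,u)$ has determinant $\frac32(u^{-4}-1)$, which is positive for $u<1$. Hence $e_\infty$ is strictly convex and smooth for $n>0$. The unique minimizer is given by
$$u^{-3}+u=4n+2,\qquad F=\frac{1-u^2}{4u^3},\qquad m=u^2F>0 .\tag{4}$$
From now on $n>0$ is fixed, $u,F,d,m$ take these values, and $\mu_\infty=e_\infty'(n)$.

### B. Husimi field

Heterodyne detection of all sites turns a state into a complex random field $\phi_x$, its Husimi field. We use three standard properties.

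- **(H1)** Moments of $\phi$ are antinormally ordered expectation values.
- **(H2)** Number-conserving linear transformations act on $\phi$ as they do on $a$. Product states give independent fields, and discarding modes gives marginals.
- **(H3)** Conditioned on its values on some sites, $\phi$ is a Husimi field on the others.

The field $\phi(\theta)=W(\theta)\phi$ satisfies
$$\partial_\theta\phi_x=\phi_{x-1}-\phi_{x+1}.\tag{5}$$
The reference state has the field $\chi_x=\sqrt F+\zeta_x$, with independent centred Gaussians obeying $\mathbb E|\zeta|^2=1+d$ and $\mathbb E\zeta^2=-m$. We call the fields $g\chi$ the *pure phases*.

By (H1), the excess of $a^{\dagger2}a^2-\mu a^\dagger a$ over its reference value is the mean of
$$w(z)=|z|^4-4|z|^2+2-e_\infty(n)-\mu\,(|z|^2-1-n).\tag{6}$$

## IV. Results

### A. Energy, momentum density and Mott gap

**Theorem 1.** For every $n>0$ the following hold as $\kappa\to\infty$, for any choice of ground states.

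(a) $e_\kappa(n)\to e_\infty(n)$, given by Eqs. (3) and (4).

(b) The Mott gap, defined as the jump $e_\kappa'(n+)-e_\kappa'(n-)$ of the chemical potential, tends to zero.

(c) Every local limit of the state averaged over a driving period is a mixture of pure phases. For each fixed $r\neq0$,
$${\rm Re}\,\langle b_0^\dagger b_r\rangle\to F\cos(\pi r/2).$$

The limiting momentum density thus has weight $F$ at $\pm\pi/2$, on a flat background of weight $d$. At unit filling the root of Eq. (4) is $u\simeq0.5689$, so that
$$F\simeq0.9183,\qquad d\simeq0.0817,\qquad \tfrac U2e_\infty\simeq0.3496\,U.$$
At large filling $d\simeq(n/16)^{1/3}$. The proof is in Section V and Appendix A.

### B. Long-range order of the two branches

The branches are distinguished by
$$j_x=-i(b_x^\dagger b_{x+1}-{\rm H.c.})=a_x^\dagger a_{x+1}+{\rm H.c.}$$
Its sum over $x$ is $\sum_k2\sin k\;b_k^\dagger b_k$. It measures the momentum asymmetry and is not the transport current of $H_{\rm eff}$. Put $\bar\jmath_R=R^{-1}\sum_{x=0}^{R-1}j_x$.

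**Theorem 2.** For every $n>0$ and $\eta>0$ there is a finite $\kappa_0$ such that, for all $\kappa\ge\kappa_0$, every ground state satisfies
$$\Big|\lim_{R\to\infty}\langle\bar\jmath_R^{\,2}\rangle^{1/2}-2F\Big|\le\eta .\tag{7}$$

In Eq. (7) the window becomes infinite at fixed $\kappa$, so this is true long-range order, and the $\mathbb Z_2$ symmetry is spontaneously broken. A state with half its particles at each of $\pm\pi/2$ would give zero. So would a chain that changed branch at any finite correlation length.

The proof has three steps. A region of low energy chooses a single branch over lengths of order $\kappa$ (Appendix B). A region that fails to do so can be repaired, with an energy gain of order $\kappa$ (Appendix C). A domain wall can be located by measurements that cost only an energy of order one, however long the interval searched (Appendix D).

## V. Scattering processes

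As $\kappa\to\infty$, the average in Eq. (1) makes the local state stationary under the flow (5). Only resonant collisions then contribute: forward scattering, exchange, and the pair scattering identified in Ref. [2]. We now sum these exactly.

**Proposition 1.** Let $\phi_x(\theta)$ be a Husimi field that solves Eq. (5), is stationary in $x$ and $\theta$, and has finite fourth moments. For $\mu=\mu_\infty$ we have $\mathbb E\,w(\phi_0)\ge0$. Equality holds only for mixtures of pure phases.

*Proof.* Let $\mathcal I$ be the $\sigma$-algebra of shift-invariant events. The spatial averages of $\bar\phi_x\phi_{x+r}$ and $\phi_x\phi_{x+r}$ converge to their conditional expectations given $\mathcal I$,
$$C_r=\delta_{r0}+\int e^{ikr}\,\mathsf n(dk),\qquad B_r=\int e^{ikr}\,\mathsf b(dk).$$
Up to null sets, $\mathcal I$ is determined by the field to the left of any site. By (H3) the conditioned field is still a Husimi field. Hence $\mathsf n\ge0$, the measure $\mathsf b$ is even, and the Cauchy-Schwarz inequality gives, for every Borel set $S$,
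$$|\mathsf b(S)|^2\le\mathsf n(S)\,\big[\mathsf n(-S)+|S|/2\pi\big].\tag{8}$$
Write $\mathsf n_k,\mathsf b_k$ for the atoms, and $\nu=C_0-1$ for the density.

*Two-body problem.* Shifts in $x$ and $\theta$ act on square-integrable random variables as commuting unitaries $\tau=e^{iP}$ and $e^{i\theta E}$, with $P\in[0,2\pi)$. Put $\Phi_r=\phi_0\phi_r$. Since $\Phi_{-r}=\tau^{-r}\Phi_r$, the vector $\tilde\Phi_r=e^{-iPr/2}\Phi_r$ is even in $r$. Equation (5) gives
$$E\tilde\Phi_r=-2\sin(P/2)\,(\tilde\Phi_{r+1}+\tilde\Phi_{r-1}).$$
On the subspace $P\ne0$ this is the Chebyshev recurrence. The norms $\|\Phi_r\|$ are bounded, so on this subspace
$$\tilde\Phi_r=\cos(qr)\,\Phi_0,\qquad \cos q=-\frac{E}{4\sin(P/2)},\qquad q\in[0,\pi].$$
The component of $\Phi_r$ with $P=0$ is $B_r$.

Let $\lambda$ be the spectral measure of $\Phi_0$ on $P\neq0$. Call its total mass $\lambda_t$, and its mass on $q\in\{0,\pi\}$ $\lambda_d$. Then
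$$\mathbb E|\phi_0|^4=\lambda_t+\mathbb E|B_0|^2 .$$
By the mean ergodic theorem, $\mathbb E|C_s|^2$ is the average over $r$ of $\langle\Phi_{r+s},\tau^s\Phi_{r-s}\rangle$. Wiener's lemma then yields
$$\mathbb E|C_s|^2=\frac{\lambda_d}2+\frac12\int\cos(2qs)\,d\lambda+\mathbb E\sum_k|\mathsf b_k|^2e^{-2iks}.$$
Averaging over $s$ gives
$$\lambda_d=\mathbb E\Big[\sum_k\mathsf n_k^2-\sum_{k=0,\pi}|\mathsf b_k|^2\Big],$$
and setting $s=0$ gives $\lambda_t$. With (H1) we obtain the identity
$$\langle a_0^{\dagger2}a_0^2\rangle=\mathbb E\Big[2\nu^2+|B_0|^2-\sum_k\mathsf n_k^2-\sum_{k=0,\pi}|\mathsf b_k|^2-2\sum_{k\ne0,\pi}|\mathsf b_k|^2\Big].\tag{9}$$

*Lower bound.* Group the atoms into classes $c=\{k,-k\}$, with $F_c=\mathsf n(c)$ and $A_c=\mathsf b(c)$. By Eq. (8), $|A_c|\le F_c$. The classes $\{0\}$ and $\{\pi\}$ each contribute $F_c^2+|A_c|^2$ to the three subtracted terms. Any other class contributes at most $F_c^2+\frac12|A_c|^2$.

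Put $F'=\sum F_c$ and $A=\sum A_c$. Then
$$F'^2+|A|^2-\sum_c(F_c^2+|A_c|^2)=\sum_{c\ne c'}\big(F_cF_{c'}+{\rm Re}\,A_c\bar A_{c'}\big)\ge0 .\tag{10}$$
The continuous parts $d'=\nu-F'$ and $A'=B_0-A$ obey $|A'|^2\le d'(d'+1)$, again by Eq. (8). The bracket in Eq. (9) is therefore at least
$$2\nu^2-F'^2+2\,{\rm Re}\,\bar AA'+|A'|^2\ \ge\ \mathcal G(F',d',|A'|)\ \ge\ e_\infty(\nu).$$
Convexity of $e_\infty$ proves the inequality.

*Equality.* Almost surely we must have $\nu=n$, $F'=F$, $|A|=F$ and $A'=-u^2A$. Thus all $A_c$ have the same phase and $|A_c|=F_c$. Equality in Eq. (10) leaves a single class. It is $\{k_0\}$ with $k_0=0$ or $\pi$, since the other classes lose $\frac12|A_c|^2$.

Let $\psi$ be the spatial average of $e^{-ik_0x}\phi_x$, taken to the left. Its square is shift invariant, so $\psi^2=A$. Condition also on $\psi$, and apply an element of $G$ to make $k_0=0$ and $\psi=\sqrt F$. The second moments of $\delta a=a-\sqrt F$ average to $d$ and $-m$. For $\gamma_x=\sqrt{1+d}\,\delta a_x+\sqrt d\,\delta a_x^\dagger$, the nonnegative quantity $\langle\gamma_x^\dagger\gamma_x\rangle$ therefore averages to
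$$2d(1+d)-2m\sqrt{d(1+d)}=0 .$$
Every site is then in the vacuum of $\gamma_x$, which is the reference state. ∎

The momenta $\pm\pi/2$ are selected because only there is a condensate its own pairing partner. This lets it interfere destructively with the whole pair cloud.

## VI. Experimental signatures

At large $\kappa$, each time-of-flight image should show one peak, at $+\pi/2$ or $-\pi/2$, over a flat background. At unit filling the peak holds about $92\%$ of the atoms.

In the laboratory frame, $\langle h_0\rangle$ is the period average of $\langle\hat n_0(\hat n_0-1)\rangle$. The period-averaged on-site number variance at unit filling therefore tends to $0.699$, below the Poisson value.

## VII. Conclusions

The two-branch structure found numerically in Ref. [1] is an ordered phase of the infinite chain at every filling, and its strong-driving limit is exactly solvable.

Some questions remain open. Our threshold $\kappa_0$ is not explicit, so we do not locate the transition. We prove that the Mott gap tends to zero, but not that it vanishes at finite $\kappa$. We take $L\to\infty$ first, and so make no claim about the coherence between the branches on a finite ring. All results concern $H_{\rm eff}$, the leading order in the inverse frequency.

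## Appendix A: Local limits

In the appendices $\mu$ may depend on $\kappa$, provided $\mu\to\mu_\infty$. States live on the chain, or on a ring that we extend periodically. Constants $C$ are independent of $\kappa$, $L$ and the state. Constants $C_\kappa$ may depend on $\kappa$ but not on $L$.

Put $\ell=\lceil12\kappa\rceil$ and $I_j=[j\ell,(j+1)\ell)$, and define
$$\mathcal E_j=\frac1\ell\sum_{x\in I_j}\int\varrho(d\theta)\,\mathbb E\,w(\phi_x(\theta)),\qquad D_j=\sum_i2^{-|i|}|\mathcal E_{j+i}| .$$
The bound $|\mathcal J_r(z)|\le|z/2|^{|r|}/|r|!$ gives
$$|\mathcal J_r(z)|\le2^{-|r|}\qquad(|z|\le4\kappa,\ |r|\ge\ell).\tag{A1}$$
So the block of $W$ between $I_i$ and $I_j$ has norm at most $1$, and at most $C2^{-(|i-j|-1)\ell}$ when $|i-j|\ge2$.

Write $\|\phi\|_j^2=\sum_{x\in I_j}|\phi_x|^2$. Use $\phi=W(-\theta)\phi(\theta)$ and $|z|^4\le2w(z)+C$, and average over $\theta$. This gives
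$$\mathbb E\|\phi\|_j^4\le C\ell^2(1+D_j).\tag{A2}$$

Choose $x$ uniformly from a fixed number of blocks, and $\theta$ from $\varrho$, independently of $\phi$. We call $y\mapsto\phi_{x+y}(\theta)$ the *local field*.

**Lemma 1.** (a) There is $\delta_\kappa\to0$ such that $\mathcal E_j\ge-\delta_\kappa$ in every state.

(b) Suppose $\kappa\to\infty$ along states with $\mathcal E_j\to0$ for each $j$. Then the local fields are tight, their fourth powers are uniformly integrable, and every limit is a mixture of pure phases.

*Proof.* Take a sequence with $\mathcal E_j$ bounded above. Discard points $(x,\theta)$ within $\sqrt\kappa$ of the boundary of $I_j\times[-\kappa,\kappa]$. They have probability $o(1)$, and they contribute at least $-o(1)$ because $w$ is bounded below.

For the remaining points, a fixed shift $(y,\theta')$ changes the probability density by a factor $1+o(1)$, and the law by $o(1)$ in total variation. Thus $\phi_{x+y}(\theta+\theta')$ has bounded fourth moments, and by Eq. (5) so does its $\theta'$ derivative. These fields are tight, and every limit is stationary and solves Eq. (5).

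Each limit is a Husimi field, because states of finitely many modes with bounded mean particle number form a trace-norm compact set. Fatou's lemma and Proposition 1 now give (a).

If $\mathcal E_j\to0$, the limit attains equality in Proposition 1. The fourth moments then converge, including the discarded part. This gives uniform integrability and proves (b). ∎

*Proof of Theorem 1.* The reference state gives $e_\kappa(n)\le e_\infty(n)$. A translation-invariant state of density $n$ has $\mathcal E_j=\langle h_0\rangle-e_\infty(n)$, so Lemma 1(a) proves part (a).

Convex functions that converge to a differentiable function have convergent one-sided derivatives. This proves (b).

Part (c) follows from Lemma 1(b), because $\langle a_0^\dagger(\theta)a_r(\theta)\rangle$ is independent of $\theta$ and equals $F\sigma^r$ in a pure phase. ∎

## Appendix B: Rigidity on the scale $\kappa$

Define the commuting block observables
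$$M_j=\ell^{-1}\sum_{x,x+1\in I_j}j_x .$$

**Lemma 2.** Suppose $\kappa\to\infty$ along states with $\mathcal E_j\to0$ for each $j$.

(a) There is a $G$-valued function $\hat g$ of $\phi|_{I_0}$ with the following property. In every joint limit of $(s,t)=(x,\theta)/\kappa$ and the local field of $\hat g^{-1}\phi$, the field given $(s,t)$ is a mixture of $\chi$ and $-\chi$.

(b) $\langle M_0^2\rangle\to4F^2$ and $\langle(M_0-M_1)^2\rangle\to0$.

*Proof.* Equation (5) implies
$$\partial_\theta(\phi_x\phi_{x+r})=K_{x-1}-K_x,\qquad K_x=\phi_x\phi_{x+r+1}+\phi_{x+1}\phi_{x+r}.\tag{B1}$$
The same law holds with the first factor of each product conjugated.

Extend the density as a step function and the current as a piecewise linear function, and average both over a sliding window of length $R$. This gives exact continuum laws $\partial_tZ_r+\partial_sY_r=0$ on a fixed rectangle $\Omega$ of the $(s,t)$ plane.

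Write $\approx$ for equality up to an error whose mean square, over $\Omega$ and the field, vanishes as $\kappa\to\infty$ and then $R\to\infty$. In a pure phase $B_0=(1-u^2)Fe^{2i\alpha}$, and $B_r=\sigma^rFe^{2i\alpha}$ for $r\ge1$. The density of $t$ is bounded below, so Lemma 1(b) gives
$$Z_0\approx(1-u^2)Z_2,\qquad Z_3\approx Z_1,$$
$$Y_0\approx Y_2\approx2Z_1,\qquad Y_1\approx(2-u^2)Z_2,\qquad Y_3\approx2Z_2 .$$
Subtracting the laws for $r=0,2$ shows that $\partial_tZ_2$, and hence $\partial_sZ_1$, is small in $H^{-1}(\Omega)$. Subtracting those for $r=1,3$ does the same for $\partial_sZ_2$ and $\partial_tZ_1$.

Nečas's inequality [12] states that
$$\|Z-[Z]\|_{L^2(\Omega)}\le C\|\nabla Z\|_{H^{-1}(\Omega)},$$
where $[Z]$ is the mean over $\Omega$. Therefore $Z_1\approx[Z_1]$ and $Z_2\approx[Z_2]$.

We next return to $\theta=0$. For a compactly supported Lipschitz function $f$, put
$$S(\theta)=\ell^{-1}\sum_xf(x/\ell)\,\phi_x(\theta)\phi_{x+r}(\theta).$$
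Summation by parts in Eq. (B1) gives $|\partial_\theta S|\le C\ell^{-2}\sum|\phi_x(\theta)|^2$, where the sum covers a fixed number of blocks. So $S(0)$ differs from its average over $|\theta|\le\beta\kappa$ by $O(\beta)$ in mean square. Letting $\beta\to0$ last, we find $S(0)\approx[Z_r]\int f$ for $r=1,2$.

The same argument applies to $\bar\phi_x\phi_{x+r}$. It extends to sharp windows, because the error is bounded by a sum of $|\phi_x|^2$ against a Lipschitz function of small integral.

Hence $\hat Z_r=\ell^{-1}\sum_{x,x+r\in I_0}\phi_x\phi_{x+r}$ satisfies $\hat Z_r\approx Z_r$ for $r=1,2$. Define $\hat g=(\hat\alpha,\hat\sigma)$ by
$$e^{2i\hat\alpha}=\hat Z_2/|\hat Z_2|,\qquad\hat\sigma={\rm sgn\,Re}\,(\hat Z_1/\hat Z_2).$$
Given $(s,t,\hat g)$, a limiting local field is still shift invariant. Its law is therefore the mean of its empirical distribution along the chain. That distribution is almost surely the one of a pure phase, and $Z_1,Z_2$ identify the phase as $\hat g$ up to an overall sign. This proves (a).

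It also shows that the Husimi symbol of each $M_j$ differs from $2F\hat\sigma$ by $o(1)$ in mean square. For a traceless Hermitian matrix $T$, (H1) gives
$$\mathbb E(\bar\phi T\phi)^2=\langle(a^\dagger Ta)^2\rangle+\mathbb E\,\bar\phi T^2\phi .$$
For $M_0$ and $M_0-M_1$ the last term is $O(1/\ell)$. This proves (b). ∎

## Appendix C: Energy cost of a defect

We first join a region of low energy to the reference state. Take smooth real functions with $c_1^2+c_2^2=1$, where $c_1=1$ on $(-\infty,-\beta]$ and $c_2=1$ on $[0,\infty)$. With $\chi$ independent of $\phi$, put
$$\phi'_y=c_1(y/\kappa)\,(\hat g^{-1}\phi)_y+c_2(y/\kappa)\,\chi_y .\tag{C1}$$
The function $\hat g$ depends only on discarded sites. By (H2) and (H3), $\phi'$ is thus the Husimi field of a physical state.

**Lemma 3.** For every $\eta>0$ there are $\beta,\delta'>0$ such that, for large $\kappa$, $D_0\le\delta'$ implies $\sum_{j=-2}^1\mathcal E_j'\le\eta$. The mirror statement also holds.

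*Proof.* Fix $\beta$, and let $\kappa\to\infty$ with $D_0\to0$. By (A1) and (A2), we may cut off $c_1,c_2$ smoothly beyond $|y|=4\ell$ at a cost $o(1)$.

For either function write $c(s)=\int\hat c(p)e^{ips}dp$, and put $q=p/\kappa$. The symbol of $W$ and the Jacobi-Anger expansion give
$$[W(\theta)\,c\,W(-\theta)]_{x,x+r}=(-i)^r\!\int\! dp\;\hat c(p)\,e^{iq(x+r/2)}\,\mathcal J_r\big(4\theta\sin\tfrac q2\big).$$
As $\kappa\to\infty$, this tends to the $r$th Fourier coefficient of $v(k)=c(s-2t\cos k)$, uniformly for bounded $(s,t)$.

The sum over $r$ is dominated. For $|r|<\ell$ we use the rapid decay of $\hat c$ and
$$\sum_r\sup_{|z|\le2|p|}|\mathcal J_r(z)|\le C(1+|p|).$$
For $|r|\ge\ell$ we use (A1). This beats the growth $C2^{|r|/\ell}$ of the averaged fourth moments of $\phi_{x+r}(\theta)$.

The multipliers $v_1,v_2$ are real and even, with $v_1^2+v_2^2=1$. By Lemmas 1(b) and 2(a), $\phi'_x(\theta)$ therefore converges, with its fourth moments, to a mixture of
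$$\sqrt F\,[\pm v_1(0)+v_2(0)]+\zeta ,$$
where $\zeta$ has the reference distribution. The mean of $w$ is bounded, and it is zero unless $s-2t\in[-\beta,0]$. That event has probability $O(\beta)$.

Thus $\limsup\sum_j\mathcal E_j'\le C\beta$. Choose $\beta$ with $C\beta<\eta$. If no $\delta'$ existed, we would obtain a sequence contradicting this bound. ∎

On a ring of $L/\ell$ blocks, put $\mathcal K=\sum_x(h_x-\mu\hat n_x)$, with lowest eigenvalue $E_0$. Note that $\langle\mathcal K\rangle-\ell\sum_j\mathcal E_j$ does not depend on the state.

**Proposition 2.** For every $\epsilon>0$ and all large $\kappa$, every state on a long ring satisfies
$$\langle\mathcal K\rangle-E_0\ge\frac\ell4\sum_{j:\ \mathcal E_j>\epsilon}\mathcal E_j-C_\kappa .\tag{C2}$$

*Proof.* Take $\delta'$ from Lemma 3 with $\eta=\epsilon/16$, and put $\delta=\min(2^{-6}\delta',2^{-20}\epsilon)$. A *run* is a maximal string of blocks with $D_j>\delta$ that contains a block with $\mathcal E_j>\epsilon$. We repair all runs at once.

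*Energy in a run.* Since $D_{j\pm1}\le2D_j$, the $i$th block from either end has $D\le2^i\delta$. A run therefore has length $l>40$. Let $S>\epsilon$ be the sum of $|\mathcal E_j|$ over the run. Both neighbouring blocks have $D\le\delta$, so summing $D_j$ over the run gives
$$\delta l\le3S+2\delta,\qquad\text{hence}\qquad S\ge\delta l/4 .$$
By Lemma 1(a), the sum of $\mathcal E_j$ over the run is at least $S-2\delta_\kappa l$. For large $\kappa$ this is at least $S/2$.

If one run covers the ring, the same estimate holds, and replacing $\phi$ by $\chi$ proves the claim. Assume now that this is not the case.

*Repair.* In each run, replace the field by $\chi$, except on five blocks at each end. Join the pieces by Eq. (C1) or its mirror image. The interfaces are more than ten blocks apart, and Lemma 3 applies at each of them.

Going around the ring, multiply each retained arc and each inserted piece by an element of $G$. These elements are chosen successively from the measured values $\hat g$, so that each interface has the form (C1) up to a common symmetry. This is possible at all interfaces but the last, which costs at most $C_\kappa$ by (A2). The result is a physical state.

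*Tails.* Every block not covered by Lemma 3 lies at a distance of at least $i\ell$ from the nearest interface region, with $i\ge1$ taken maximal. There the new evolved field is a symmetry image of the old one or of $\chi$, up to an error. By (A1), (A2) and $D_{j\pm1}\le2D_j$, this error changes $\mathcal E_j$ by at most $\ell^{1/2}C^i2^{-i\ell}$. The total is $o(1)$ per interface.

*Gain.* For each run, the two interfaces, the retained end blocks and the tails now contribute at most
$$2\eta+48\delta+o(1)\le\epsilon/4 .$$
The gain is at least $S/2-\epsilon/4\ge S/4$. The new state has $\langle\mathcal K\rangle\ge E_0$, which proves Eq. (C2). ∎

## Appendix D: Locating domain walls

We now prove Theorem 2. Choose $\mu$ to be a subgradient of $e_\kappa$ at $n$. By Theorem 1, $\mu\to\mu_\infty$.

Restrict a ground state to $L$ consecutive sites and close them into a ring. This state has $\langle\mathcal K\rangle\le L[e_\kappa(n)-\mu n]+C_\kappa$. Conversely, independent copies of a translation-invariant ring ground state can be laid along the chain and averaged over shifts. This gives $E_0\ge L[e_\kappa(n)-\mu n]-C_\kappa$. Our initial state therefore has
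$$\langle\mathcal K\rangle\le E_0+C_\kappa .\tag{D1}$$

**Cost of one measurement.** An interval $I$ of level $l$ consists of $2^l$ consecutive blocks. Put $A_I=2^{-l}\sum_{I_j\subset I}M_j$.

We measure $A_I$ with precision $\gamma$, using the Kraus operators $\gamma^{-1/2}f((A_I-y)/\gamma)$. Here $f$ is smooth, real, even and supported in $[-1,1]$, with $\int f^2=1$. After a reading $y$, the state lies in the spectral subspace $|A_I-y|\le\gamma$.

Averaged over $y$, the measurement is conjugation by $e^{ipA_I/\gamma}$, where $p$ has the symmetric distribution $|\hat f(p)|^2dp$. On the Husimi field this acts as
$$\phi\to e^{i\vartheta T}\phi,\qquad\vartheta=\frac p{\gamma2^l\ell}.$$
The matrix $T$ is block diagonal, supported in $I$, and has norm at most 2. In particular every $\|\phi\|_j$ is preserved.

Let $w_i\le C16^{-|i|}$ bound the block norms of $W$. Put $a_j=\sum_iw_{j-i}\|\phi\|_i$, and let $a_j^I$ be the same sum restricted to blocks in $I$. Using $\sum_x|z_x|^4\le(\sum_x|z_x|^2)^2$ and Hölder's inequality in each block, we have
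$$\Big|\partial_\vartheta^2\sum_x\big|(We^{i\vartheta T}\phi)_x\big|^4\Big|\le C\sum_ja_j^3a_j^I\le C\sum_j2^{-{\rm dist}(j,I)}\|\phi\|_j^4 ,$$
with distance counted in blocks. The first-order term in $\vartheta$ averages to zero. The mean increase of $\langle\mathcal K\rangle$ is therefore at most
$$\frac C{\gamma^24^l}\sum_j2^{-{\rm dist}(j,I)}\langle Q_j\rangle,\qquad Q_j=(1+N_j/\ell)^2,\tag{D2}$$
where $N_j$ is the particle number in $I_j$. All the $M_j$ and $N_j$ commute with one another.

**The search.** Fix $0<\eta<F/2$. Choose precisions $\gamma_l\propto2^{-l/4}$ with $2\sum_{l\ge0}\gamma_l=\eta$. Fix a top level $\Lambda\ge1$, and divide the ring into $\mathcal N$ intervals of that level. Measure each with precision $\gamma_\Lambda$, and *flag* it if the reading has $|y|\le2F-2\eta$.

Call two adjacent intervals *$t$-defective* if the smaller of their values $A$ is at most $t$ and the larger is at least $-t$. The two halves of a flagged interval are $t$-defective with $t=2F-2\eta+\gamma_\Lambda$.

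Given a $t$-defective pair of level $l+1$, measure its four halves with precision $\gamma_l$. One reading is at most $t+\gamma_l$, and one is at least $-t-\gamma_l$. Some adjacent pair of readings has both properties, since otherwise all four would lie on the same side of $[-t-\gamma_l,t+\gamma_l]$. That pair of intervals is $(t+2\gamma_l)$-defective.

Continuing to level zero, each flagged interval yields a pair of blocks $j,j+1$ inside it. The final state lies in the spectral subspace
$$|M_j|\le2F-\eta+|M_j-M_{j+1}| .$$
By Lemma 2(b), there is $\epsilon>0$ such that this forces $D_j>4\epsilon$ for all large $\kappa$.

**Energy balance.** For the final state, conditioned on all readings, define
$$X_j=\sum_{i:\ \mathcal E_{j+i}>\epsilon}2^{-|i|}\mathcal E_{j+i},\qquad X=\sum_jX_j .$$
Lemma 1(a) gives $D_j\le3\epsilon+X_j$. The number $\mathcal N_f$ of flagged intervals is therefore at most $X/\epsilon$.

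The $Q_j$ commute with every Kraus operator, so each term of Eq. (D2) can be averaged in the final conditional states. There (A2) gives $\langle Q_j\rangle\le C(1+X_j)$.

The constant part costs $C_\eta2^{-l/2}$ per measurement of level $l$. The measured intervals of any one level are disjoint, so the $X_j$ part costs at most $C_\eta X$ in total. The whole search thus raises the mean energy by at most
$$C_\eta\big(\mathcal N2^{-\Lambda/2}+\mathbb E\mathcal N_f+\mathbb EX\big).$$
Apply Proposition 2 to each final state, average, and use Eq. (D1):
$$\frac\ell{12}\,\mathbb EX\le C_\eta\,\mathcal N2^{-\Lambda/2}+C_\eta(1+\epsilon^{-1})\,\mathbb EX+C_\kappa .$$
The constants $C_\eta$ and $\epsilon$ do not depend on $\kappa$, $\Lambda$ or $L$. For all $\kappa$ above a threshold independent of $\Lambda$ and $L$, it follows that
$$\mathbb E\mathcal N_f\le\mathcal N2^{-\Lambda/2}+C_\kappa .$$

An interval with $|A_I|\le2F-3\eta$ is flagged with certainty. Divide by $\mathcal N$ and let $L\to\infty$. In the original ground state, for every level $\Lambda$,
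$${\rm Prob}\big(|A_I|\le2F-3\eta\big)\le2^{-\Lambda/2}.\tag{D3}$$

**Conclusion.** Equation (D3) gives
$$\liminf_{\Lambda\to\infty}\langle A_I^2\rangle\ge(2F-3\eta)^2 .$$
In the other direction, the triangle inequality and Lemma 2(b) give $\langle A_I^2\rangle\le\langle M_0^2\rangle=4F^2+o(1)$. The lemma applies because a ground state has $\mathcal E_j=e_\kappa(n)-e_\infty(n)\to0$.

For $R=2^\Lambda\ell$, the operators $\bar\jmath_R$ and $A_I$ differ by one bond per block. By (A2), $\ell\langle\hat n_0^2\rangle\le\langle N_0^2\rangle\le C\ell^2$, so their difference is $O(\ell^{-1/2})$ in root mean square. The limit in Eq. (7) exists by subadditivity. Since $\eta$ was arbitrary, Theorem 2 follows. ∎
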